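\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\An}{\mathbb A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nin}{N^{\mathrm{in}}}
\newcommand{\Nout}{N^{\mathrm{out}}}
\renewcommand{\epsilon}{\varepsilon}

\title{Smooth and mixing anomalous cw-expansive\\ surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every closed surface, orientable or not, carries a topologically mixing
cw-expansive $C^\infty$ diffeomorphism having a fixed point with a connected local
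stable set that is neither locally connected nor arc-connected.
This answers two questions of Artigue with a single example.
\end{abstract}

\section{Introduction}

By the work of Lewowicz \cite{L} and Hiraide \cite{Hi}, the expansive homeomorphisms of
a closed surface $S$ are, up to conjugacy, the pseudo-Anosov maps without 1-prongs.
Much less is known about the wider class defined by Kato \cite{Ka}.
A homeomorphism $f\colon S\to S$ is \emph{cw-expansive} if, for some $\eta>0$, each
continuum $C\subset S$ with more than one point has an iterate with
$\diam(f^n(C))>\eta$, $n\in\Z$.

The classification rests on the topology of the \emph{local stable sets}
\[
 W^s_\epsilon(x)=\{y\in S:\dist(f^n(x),f^n(y))\leq\epsilon\text{ for all }n\geq0\}.
\]
For an expansive map, the component of $x$ in $W^s_\epsilon(x)$ is locally connected.
Rodriguez Hertz \cite{RH} asked whether cw-expansivity is enough for this.
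Artigue \cite{Ar} showed that it is not. He built a cw-expansive homeomorphism in genus
two with an \emph{anomalous} fixed point, that is, one with a connected and
non-locally connected local stable set. Sarmiento, Danton and Val\'erio \cite{SDV}
extended the construction to every genus $g\geq0$. These examples are homeomorphisms
with attractors and repellers. Their anomalous saddle is obtained from a piecewise
linear map and a Lipschitz flow, and cw-expansivity is achieved by a $C^0$ perturbation
on a wandering annulus. Perturbations on wandering sets also give the $C^0$ density of
cw-expansivity \cite{Ar2}. At the end of \cite{Ar} it is asked whether an anomalous
example can be smooth, and whether it can be transitive.

Our aim is to answer both questions at once. On every closed surface we construct a
cw-expansive $C^\infty$ diffeomorphism that is topologically mixing and has an anomalous
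fixed point (Theorem \ref{main}). The local stable set of this point is not even
arc-connected, a possibility that was suggested without proof in \cite{Ar}.

The construction uses several earlier ideas. Slowing down a saddle is the method of
Katok \cite{K} and Gerber and Katok \cite{GK}. The twist that it produces respects
cones, as in Goodman's surgery \cite{Go}. That arbitrary dynamics can be produced by
maps close to the identity is due to Turaev \cite{Tu} and, in exact form, to Berger,
Gourmelon and Helfter \cite{BGH}. Lemma \ref{plug} is a local version of their theorem,
and its proof follows their strategy. Finally, our fold is a three-legged relative of
the tight horseshoe, see de Carvalho and Hall \cite{CH}.

\section{The example}

We modify a pseudo-Anosov map near finitely many fixed points. First we show that a
saddle can be slowed down so much that any sequence of deformations, with shrinking
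supports, can be applied smoothly along a separatrix. We use this at a point $p$ to
fold its stable separatrix infinitely many times. A smooth fold destroys hyperbolicity
where it turns. We undo this effect with deformations at two other fixed points, so
that in suitable charts each fold becomes a piecewise affine hyperbolic map.
Throughout, smooth means $C^\infty$, surfaces are connected, and $\T=\R/\Z$.

\subsection{Plugs close to the identity}

Let $J$ be a bounded open interval containing $0$. Let $\mathcal D(J)$ be the group of
diffeomorphisms of $\T\times J$ joined to the identity by a compactly supported isotopy.
The orbit space of the translation $L_\epsilon(v,H)=(v+\epsilon,H)$ of $\R\times J$ is
$\T\times J$, with projection $\pi_\epsilon(v,H)=(\theta,H)$, $\theta=v/\epsilon$.

Let $I$ be a bounded open interval. An \emph{$\epsilon$-plug over $I$ with transition $g$}
is a diffeomorphism $F$ of $\R\times J$, equal to $L_\epsilon$ outside a compact subset
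of $I\times J$, such that each orbit goes from $v=-\infty$ to $v=+\infty$ and
$\pi_\epsilon F^n(z)=g(\pi_\epsilon F^{-n}(z))$ for each $z$ and all large $n$.

\begin{lem}\label{plug}
Let $g\in\mathcal D(J)$. Given $I$, $k\geq1$ and $\gamma>0$, for every sufficiently
small $\epsilon$ there is an $\epsilon$-plug $F$ over $I$ with transition $g$ and
$\|F-\id\|_{C^k}<\gamma$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the set of those $g$ that satisfy the conclusion for all
$I,k,\gamma$. Placing plugs over consecutive subintervals of $I$ composes their
transitions. Hence $\mathcal G$ is closed under composition.

\emph{Step 1: elementary plugs.}
Let $B(v)$ increase smoothly from $0$ to $1$, with $B'$ compactly supported in $I$.
Let $\Xi$ be a diffeomorphism of $\R\times J$ that changes $v$ very little, is the
identity where $B=0$ and for $H$ near $\partial J$, and is a lift $\tilde g$ of $g$
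where $B=1$. Since $\tilde g$ commutes with $L_\epsilon$, the map
$\Xi L_\epsilon\Xi^{-1}$ is a plug with transition $g$.

Put $T=\epsilon^{-1/2}$. Fix compactly supported functions $a,b$ on $J$ and a compactly
supported vector field $Y$ on $\T\times J$. We use the following choices:
\[
\begin{array}{ll}
 g=\exp(a(H)\partial_\theta), & \Xi(v,H)=(v+\epsilon B(v)a(H),H);\\[2pt]
 g=\exp(t\,b(H)\partial_H),\ |t|\leq T, & \Xi(v,H)=(v,\exp(tB(v)b\,\partial_H)(H));\\[2pt]
 g=\exp(tY),\ |t|\leq e^{-T}, & \Xi=\id+B(v)(\tilde g-\id).
\end{array}
\]
In each case the plug tends to the identity in $C^\infty$ as $\epsilon\to0$. In the first
and third cases $\Xi$ itself does, since $e^{-T}\epsilon^{-j}\to0$ for all $j$. In the
second, the plug moves $H$ by the flow of $b\,\partial_H$ for the time
$t(B(v+\epsilon)-B(v))$, and $T\epsilon\to0$.

\emph{Step 2: $\mathcal G$ is closed under $C^\infty$ limits with a common compact support.}
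Let this support lie in $\T\times J_0$, where $J_0$ is an open interval with closure in
$J$. If $g_j\to g$, write $g=g_j(g_j^{-1}g)$. It suffices to find, given $I,k,\gamma$, a
neighborhood of the identity all of whose elements with this support are transitions
of $\gamma$-small $\epsilon$-plugs for every small $\epsilon$.

Take bump functions $\beta_1,\beta_2\geq0$ supported in $I$, the first to the left of
the second, with $\beta_1\leq1$, $\beta_1=1$ on an open interval $I_0$, and
$\int\beta_2=1$. Let $\chi=\chi_0^{2k}$, where $\chi_0\colon J\to[0,1]$ is a bump
function equal to $1$ on $J_0$. For $0<\epsilon<\sigma<1$ put
\[
 m(H)=\int\frac{\sigma\chi(H)\beta_1(v)}{\epsilon+\sigma\chi(H)\beta_1(v)}\,dv,
 \qquad
 s(v,H)=\frac{\epsilon+\sigma\chi(H)\beta_1(v)}{1+m(H)\beta_2(v)}.
\]
Then $\int(1/s-1/\epsilon)\,dv=0$ for each $H$. So the time-one map $F_0$ of
$s\,\partial_v$ is an $\epsilon$-plug with trivial transition.

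We have $|\chi^{(i)}|\leq C\chi^{1-i/(2k)}$ for $i\leq k$. Write
$c=\sigma\beta_1/\epsilon\leq1/\epsilon$. By the chain rule, for $1\leq j\leq k$ the
$j$-th derivative in $H$ of the integrand $c\chi/(1+c\chi)$ is a sum of terms bounded by
\[
 Cc^l\chi^{l-j/(2k)}(1+c\chi)^{-l-1}\leq Cc^{j/(2k)},\qquad 1\leq l\leq j.
\]
Hence $|m^{(j)}|\leq C\epsilon^{-j/(2k)}$ and $\|s\|_{C^k}\leq C(\sigma+\sqrt\epsilon)$.
Fix $\sigma$, small compared with the length of $I_0$, such that
$\|F_0-\id\|_{C^k}<\gamma/2$ for all $\epsilon<\sigma$.

On $I_0\times J_0$ the speed is $\epsilon+\sigma$, and the projection to the orbit space
is $\theta=(v-v_0)/(\epsilon+\sigma)$ with $v_0$ independent of $H$. Insert there the
$(\epsilon+\sigma)$-plug given by $\Xi=\id+B(v)(\tilde g-\id)$, where $B'$ is supported
in the middle third of $I_0$ and $\tilde g$ is the lift under this projection. We get an
$\epsilon$-plug with transition $g$. As $g\to\id$ it tends to $F_0$, uniformly in
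$\epsilon<\sigma$. This proves the step.

\emph{Step 3.}
Let $\mathfrak g$ be the set of compactly supported vector fields whose whole flow lies
in $\mathcal G$. By Step 2 it is closed under limits with a common compact support, and
by the Trotter product formula it is a vector space. It is invariant under the flows of
its elements, so it is closed under brackets. By Step 1 it contains
$a(H)\partial_\theta$ and $b(H)\partial_H$.

Fix $b$ and a smooth function $\xi(\theta)$. Let $J_1\subset J$ be a compact interval
containing $0$ and a neighborhood of the support of $b$. Take compactly supported fields
$Y_0=b_0(H)\partial_H$ and $Y$ that equal $-H\partial_H$ and $\xi(\theta)\partial_H$ on
$\T\times J_1$. For small $t$, the map
\[
 V_\epsilon=\exp(-TY_0)\exp(te^{-T}Y)\exp(TY_0)
\]
is $(\theta,H)\mapsto(\theta,H+t\xi(\theta))$ near the support of $b\,\partial_H$. Thus,
for every $\epsilon$, it conjugates the flow of $b\,\partial_H$ to that of
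$b(H-t\xi(\theta))\partial_H$. Step 1 applies to each factor of this conjugation, so the
latter field is in $\mathfrak g$. Differentiating in $t$ gives
$\xi b'\partial_H\in\mathfrak g$.

Let $c(H)$ be compactly supported. Choose $a,b$ with $a'=1$ and $b'=H$ near its support.
Then
\[
 [c\,\partial_H,\xi b'\partial_H]=\xi\,(2c-(Hc)')\,\partial_H,\qquad
 [\xi c\,\partial_H,a\,\partial_\theta]=\xi c\,\partial_\theta-\xi'ac\,\partial_H.
\]
So $\xi c\,\partial_H$ and $\xi c\,\partial_\theta$ are in $\mathfrak g$. By Fourier
expansion in $\theta$, every compactly supported field is in $\mathfrak g$. Finally, an
element of $\mathcal D(J)$ is the time-one map of a time-dependent field, and hence a
limit of compositions of autonomous flows.
\end{proof}

\subsection{A slow saddle point}\label{secSaddle}

The \emph{model} of a saddle $o$ with $l\geq1$ prongs consists of $2l$ quadrants glued
cyclically. It has coordinates $x,y$ defined up to sign, and a smooth chart $w$ with
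$x+iy=\pm w^{l/2}$. For $l=2$ it is the plane, and we keep the signs. Fix $\lambda\geq2$.
Let $\phi_t$ be the flow of $X=\log\lambda\,(x\partial_x-y\partial_y)$, and put
$A=\phi_1$ and $H=xy$. For $\rho>0$ let
\begin{align*}
 N&=\{|x|\leq\rho,\ |y|\leq\rho\},\\
 \Nin&=A^{-1}(N)\setminus N=\{|x|\leq\rho/\lambda,\ \rho<|y|\leq\lambda\rho\},\\
 \Nout&=A(N)\setminus N=\{\rho<|x|\leq\lambda\rho,\ |y|\leq\rho/\lambda\}.
\end{align*}
Take a smooth odd nondecreasing function $\omega$ with $\omega'(0)>0$ and $\omega=1$ on
$[1/2,1]$. Define
\[
 u=(x^2+y^2)\,\omega(c),\qquad c=\frac{x^2-y^2}{x^2+y^2}.
\]
Away from $o$ we have
$Xu=2\log\lambda\,(x^2+y^2)\bigl(c\,\omega(c)+(1-c^2)\omega'(c)\bigr)>0$, and $(u,H)$ are
coordinates on each quadrant.

Take $r_1,\delta_1>0$ so small that $\delta_1<\rho^2/\lambda$ and
$\{|u|\leq r_1,|H|\leq\delta_1\}$ lies in $\{|x|,|y|<\rho/\lambda\}$. Let $r_{n+1}=r_n/8$,
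and consider any sequence with $0<\delta_{n+1}<\delta_n/8$. Put
$J_n=(-\delta_n/2,\delta_n/2)$ and $\An_n=\T\times J_n$.

For $l=2$, the orbit space of $A$ on $\{y>0\}$ is $\T\times\R$, with coordinates
$\theta=-\log_\lambda y$ and $H$. We identify $\An_1$ with its fundamental domain in the
upper half of $\Nin$. Given maps $g_n\in\mathcal D(J_n)$, define
\[
 \Phi_n=g_n\circ\dots\circ g_1,\qquad
 E=\bigcap_{n\geq0}\Phi_n^{-1}(\An_{n+1})=\bigcap_{n\geq0}\Phi_n^{-1}(\overline{\An}_{n+1}).
\]
These intersections are nested. Off $E$ the sequence $\Phi_n$ is locally eventually
constant, and its limit $\Phi$ is a diffeomorphism onto $\{H\neq0\}$. We extend $\Phi$ by
the identity to the rest of $\Nin$. Let $\hat E$ be the union of $E$ and the points of
the lower half of $\Nin$ with $x=0$. For $l\neq2$ we simply put $\Phi=\id$ and
$\hat E=\Nin\cap\{x=0\}$.

\begin{prop}\label{saddle}
There are a smooth diffeomorphism $f$ of the model, equal to $A$ outside a compact
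subset of the interior of $N$, and a smooth function $\tau$ of $|H|>0$ with the following
properties.
\begin{enumerate}
\item $\tau$ is nonincreasing, vanishes for $|H|\geq\delta_1$, and is an integer constant
on each interval $[\delta_{n+1},\delta_n/2]$.
\item For $z\in\Nin$ with $H(z)\neq0$, let $\Pi(z)$ be the point of $\Nout$ on the
$A$-orbit of $\phi_{-\tau}(z)$, where $\tau=\tau(|H(z)|)$. If $z\in\Nin\setminus\hat E$,
then its first forward $f$-iterate outside $N$ is $\Pi(\Phi(z))$.
\item The forward iterates of $\hat E$ stay in $N$ and converge uniformly to $o$.
\item A point of $N$ has its backward orbit in $N$ if and only if $y=0$. These points
converge to $o$ in the past and, except for $o$, leave $N$ in the future.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi_n$ be the product of a nonincreasing function of $|u|$ and a nonincreasing
function of $|H|$, both smooth with values in $[0,1]$, such that $\chi_n=1$ on
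$V_n=\{|u|\leq r_n/2,|H|\leq\delta_n/2\}$ and $\chi_n=0$ outside
$\{|u|<r_n,|H|<\delta_n\}$. For numbers $e_1>e_2>\dots\to0$, to be chosen, put
\[
 e=e_1+\sum_{n\geq2}(e_n-e_{n-1})\chi_n,\qquad \tilde X=\frac{e}{e+\chi_1Xu}\,X.
\]
Integrating along the level sets of $H$, define
\[
 \Theta=-\log_\lambda|y|+\int_{-\infty}^u\frac{\chi_1}{e}\,du,\qquad
 \tau=\int_{-\infty}^{\infty}\frac{\chi_1}{e}\,du.
\]
Then $\tilde X\Theta=1$. Since $e$ is nondecreasing in $|H|$, the function $\tau$ is
nonincreasing. On $[\delta_{n+1},\delta_n/2]$ it is a constant $\tau_n$ that depends
continuously on $e_1,\dots,e_n$ only, and $\tau_n\to\infty$ as $e_n\to0$.

On the box $O_n=\{y>0,\ r_{n+1}\leq-u\leq r_n/2,\ |H|\leq\delta_n/2\}$ we have
\begin{equation}\label{phase}
 \Theta=-\log_\lambda y+u/e_n+c_n,
\end{equation}
where the constant $c_n$ depends only on $e_1,\dots,e_n$. Put
$v=e_n(\Theta-\lfloor c_n\rfloor)$. In the chart $(v,H)$ we have
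$\tilde X=e_n\partial_v$, and this chart tends to $(u,H)$ in $C^\infty$ as $e_n\to0$.

Given $e_1,\dots,e_{n-1}$, we choose $e_n<r_n/100$ with three properties.
\begin{itemize}
\item The $C^n$ norm of $\tilde X$ on $V_n\setminus V_{n+1}$, in the chart $w$, is less
than $1/n$, whatever the later choices are. This holds for all small $e_n$, because
there $\chi_1=1$, $e=e_n+(e_{n+1}-e_n)\chi_{n+1}$, and $Xu$ is bounded away from zero.
\item If $l=2$, there is an $e_n$-plug $F_n$ over $(-r_n/3,-r_n/4)$ with transition $g_n$
such that $L_{e_n}^{-1}F_n$, carried to $O_n$ by the chart $(v,H)$, is $1/n$-close to the
identity in $C^n$. Also $|v-u|<r_n/100$ on $O_n$. This holds for all small $e_n$ by Lemma
\ref{plug}.
\item $\tau_n$ is an integer. This holds for arbitrarily small values of $e_n$.
\end{itemize}
All derivatives of $\tilde X$ tend to zero at $o$, so $\tilde X$ is a smooth field. In
the same way, the map $\psi$ that equals $L_{e_n}^{-1}F_n$ on each $O_n$ and the identity
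elsewhere is a smooth diffeomorphism. (For $l\neq2$ take $\psi=\id$.) Let
$f=\exp(\tilde X)\circ\psi$.

Along an orbit of $f$, the pair $(\Theta\bmod1,H)$ changes only when the orbit crosses
a plug, and the $n$-th plug changes it by $g_n$. A point of $E$ crosses all the plugs in
order. So it tends to $o$, and the convergence is uniform by compactness. A point
$z\in\Nin\setminus\hat E$ crosses finitely many plugs, acquires the coordinates
$\Phi(z)$, and then follows $\tilde X$. Beyond the support of $\chi_1$ we have
$-\log_\lambda|y|=\Theta-\tau$, which gives (2). The remaining separatrices meet no plug
and are orbits of $\tilde X$. A backward orbit with $y\neq0$ meets finitely many plugs
and leaves $N$. This gives (3) and (4).
\end{proof}

We need three complements. The first says that $\Phi$ can be prescribed.

\begin{lem}\label{prescribe}
Let $E'\subset\{|H|<\delta_1/4\}$ be a compact subset of $\T\times\R$. Let $\Psi$ be a
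diffeomorphism from its complement onto $\{H\neq0\}$ that is the identity for
$|H|\geq\delta_1/4$. Then there are $g_n\in\mathcal D(J_n)$ with $E=E'$ and $\Phi=\Psi$.
\end{lem}

\begin{proof}
Let $\Phi_0=\id$. For $n\geq1$, the smooth curves $\Psi^{-1}\{H=\pm\delta_{n+1}/4\}$ bound
an annulus containing $E'$. Extend $\Psi$ from the outside of this annulus to a
diffeomorphism $\Phi_n$ of the cylinder. Then $g_n=\Phi_n\Phi_{n-1}^{-1}$ is supported in
$\{|H|\leq\delta_n/4\}$. The mapping class group of an annulus is generated by a Dehn
twist. So, after composing $\Phi_n$ with a power of a twist supported in
$\{|H|<\delta_{n+1}/4\}$, we have $g_n\in\mathcal D(J_n)$. Now
$\Phi_n(E')\subset\An_{n+1}$ for all $n$, while $\Phi_n(z)=\Psi(z)$ for $z\notin E'$ and
large $n$.
\end{proof}

Consider the cones $\mathcal C^u=\{|dy|\leq|dx|/2\}$ and
$\mathcal C^s=\{|dx|\leq|dy|/2\}$. The derivative of $\Pi$ means that of its smooth
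branch $z\mapsto\phi_{m-\tau}(z)$, $m\in\Z$.

\begin{lem}\label{cones}
The derivative of $\Pi$ maps $\mathcal C^u$ into itself, and multiplies $|dx|$ by at
least $\lambda$ on this cone. The same holds for $\Pi^{-1}$, $\mathcal C^s$ and $|dy|$.
\end{lem}

\begin{proof}
Assume $x,y>0$. Write $\Pi(x,y)=(x',y')=(\mu x,y/\mu)$, with $\mu=\lambda^{m-\tau}$. From
the definitions of $\Nin$ and $\Nout$ we get $x\leq y/2$, $y'\leq x'/2$ and
$\mu\geq\lambda$. With $c=-\tau'\log\lambda\geq0$,
\[
 dx'=\mu\,dx+c\,x'\,dH,\qquad dy'=\mu^{-1}dy-c\,y'\,dH.
\]
If $dx=1$ and $|dy|\leq1/2$, then $dH=y+x\,dy>0$. Hence $dx'\geq\lambda$ and
$|dy'|\leq dx'/2$. The case of the inverse is symmetric.
\end{proof}

\begin{lem}\label{circles}
Let $l=2$. Suppose that every $g_n$ is the identity on $\{|\theta-\theta_0|<d\}$, and that
$\kappa=\delta_1/r_1$ is small enough in terms of $d$. Then there are arbitrarily small
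Euclidean circles centered at $o$ that meet $W^+=\bigcup_{j\geq0}f^j(E)$ in exactly one
point. This point is in the forward orbit of $(\theta_0,0)\in E$.
\end{lem}

\begin{proof}
On $W^+$ we have $u<0$ and $|H|<\delta_1/2$. A point of $W^+$ with $|u|\leq r_n$ has
crossed the first $n-1$ plugs, so it has $|H|<\delta_n/2\leq4\kappa r_{n+1}$. Therefore
$|H|\leq4\kappa|u|$ on $W^+$, and hence $|x|\leq8\kappa y$. For small $\kappa$ this gives
$u=-(x^2+y^2)$ on $W^+$.

The orbit of $(\theta_0,0)$ crosses the part of $O_n$ after the $n$-th plug along the
$y$-axis, with steps in $u$ smaller than $e_n$. Take a point $z$ of this orbit with
$|u(z)+r_n/6|<e_n$. Let $z'\in W^+$ be on the circle through $z$. Then $u(z')=u(z)$. By
\eqref{phase},
\[
 |\Theta(z')-\Theta(z)|\leq\tfrac12\log_\lambda(1+64\kappa^2)<d.
\]
The coordinates $(\Theta,H)$ of $z'$ belong to $\Phi_n(E)$, and this set coincides with
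$\{H=0\}$ on $\{|\theta-\theta_0|<d\}$. So $H(z')=0$ and $z'=z$.
\end{proof}

\subsection{A smooth fold}

Divide the square $R=[0,3]^2$ into three vertical thirds. Define
\[
 Z(x,y)=\begin{cases}
 (3x,\ y/3)&\text{on }(0,1)\times(0,3),\\
 (6-3x,\ 2-y/3)&\text{on }(1,2)\times(0,3),\\
 (3x-6,\ 2+y/3)&\text{on }(2,3)\times(0,3),\\
 (x,y)&\text{outside }R.
 \end{cases}
\]
The segments $\{i\}\times(0,3)$, $i=0,\dots,3$, are the \emph{cuts} of $R$. We write
$\partial^hR$ for the union of the two horizontal sides and $\partial^vR$ for that of the
two vertical sides. By translating and rescaling the coordinates, these definitions apply
to any rectangle with sides parallel to the axes. Inside $R$ we always have
$DZ=\pm\diag(3,1/3)$.

\begin{lem}\label{fold}
Let $B$ and $B'$ be neighborhoods of $\partial^hR$ and $\partial^vR$, each made of two
disjoint smooth closed discs, one around each side. There are finite graphs $Y\subset B$,
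$Y'\subset B'$ and diffeomorphisms
\[
 U\colon\R^2\setminus\partial^hR\to\R^2\setminus Y,\qquad
 U'\colon\R^2\setminus\partial^vR\to\R^2\setminus Y',\qquad g\colon\R^2\to\R^2,
\]
equal to the identity outside $B$, $B'$ and $R\cup B\cup B'$ respectively, such that:
\begin{enumerate}
\item $gU=U'Z$ wherever $Z$ is defined;
\item $gU$ maps the cuts into $Y'$;
\item up to a finite set, $g(Y)$ is the image under $U'$ of four horizontal segments in
$R\setminus\partial^vR$.
\end{enumerate}
\end{lem}

\begin{proof}
Take four disjoint pieces: the three closed vertical thirds, and the closure of the
exterior of $R$. They tile the plane in two ways, by inclusion (the source tiling) and
by $Z$ (the target tiling). Glue their vertical edges as in the source tiling and their
horizontal edges as in the target tiling. Each edge is glued to exactly one other edge,
so the result is a topological surface $\mathcal S$.

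The two tilings give open embeddings $i\colon\R^2\setminus\partial^hR\to\mathcal S$ and
$i'\colon\R^2\setminus\partial^vR\to\mathcal S$. The first omits exactly the closed
horizontal edges, and the second the closed vertical edges. They overlap on the interiors
of the pieces, where $i=i'Z$. So they define a smooth structure off the finitely many
vertices. This structure extends over each vertex, because a punctured disc has only one
smooth structure up to diffeomorphism.

The surface $\mathcal S$ is obtained from the source plane by slitting it along
$\partial^hR$ and regluing. On the top slit, the part $[0,2]$ of the inner lip is folded
onto itself by $x\sim2-x$, and the part $[2,3]$ is glued to the whole outer lip by
$x\mapsto3x-6$. After this regluing, the disc of $B$ around the slit is again a disc.
The bottom slit is symmetric. Hence $i^{-1}$ extends from the outside of these two discs
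to a diffeomorphism $j\colon\mathcal S\to\R^2$.

The map $Z^{-1}$ is $Z$ with the coordinates exchanged. So the same argument gives a
diffeomorphism $j'\colon\mathcal S\to\R^2$ with $j'i'=\id$ outside $B'$. Put $U=ji$,
$U'=j'i'$ and $g=j'j^{-1}$. Let $Y$ be the image of the horizontal edges under $j$, and
$Y'$ that of the vertical edges under $j'$. Then $gU=j'i$, which gives (1) and (2). The
set $g(Y)$ is the image of the horizontal edges under $j'$, which gives (3).
\end{proof}

\subsection{A variation of a pseudo-Anosov map}

Every closed surface $S$ has a pseudo-Anosov homeomorphism $A$ if 1-prongs are allowed.
Indeed, Penner's construction \cite{Pe} applies once enough points are marked; see
\cite{St} for the nonorientable case. We use the following standard facts \cite{FLP}.
Off a finite set $\Sigma$ there are charts with transitions $(\pm x+c,\pm y+c')$, in which
$DA=\diag(\pm\lambda,\pm1/\lambda)$. Each point has a neighborhood as in the model of
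Section \ref{secSaddle}, and these charts give a smooth structure on $S$. Periodic points
are dense. Every horizontal or vertical half-leaf that does not end at a singularity is
dense.

Replace $A$ by a power so that $\lambda\geq2$, and so that $A$ fixes the points of
$\Sigma$ and five regular points $p,p_+,p_-,p_0,q$, together with all their quadrants.
We will change $A$ only near
\[
 P=\Sigma\cup\{p,p_+,p_-\}.
\]

\emph{Cells.}
Choose $\rho_0$ so that the model charts $\{|x|,|y|\leq\lambda\rho_0\}$ at the points of
$P$ are disjoint. Since $W^s(q)$ and $W^u(q)$ are dense, each point of $S$ has arbitrarily
small polygonal neighborhoods, in a model chart, with sides in $W^s(q)\cup W^u(q)$. Cover
$S$ by the interiors of finitely many such polygons. Include, for each $o\in P$, one around
$o$ inside $\{|x|,|y|<\rho_0\}$.

Let $\Gamma^s\subset W^s(q)$ and $\Gamma^u\subset W^u(q)$ be compact arcs through $q$ that
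together contain all the sides, and let $\Gamma=\Gamma^s\cup\Gamma^u$. Then
$A(\Gamma^s)\subset\Gamma^s$ and $A^{-1}(\Gamma^u)\subset\Gamma^u$. The components of
$S\setminus\Gamma$ are called \emph{cells}. Each cell lies in one of the polygons.

\emph{Connections.}
Since separatrices are dense, we can choose six heteroclinic points on different orbits:
\begin{itemize}
\item $\alpha,\beta\in W^u(p_0)$, on the positive $y$-axis of $p$;
\item $\gamma_+,\gamma_-$, on the positive and negative $x$-axes of $p$, both in the stable
separatrix of $p_+$ that contains its positive $y$-axis;
\item $\zeta_+,\zeta_-$, on the positive and negative $y$-axes of $p_0$, both in the
unstable separatrix of $p_-$ that contains its positive $x$-axis.
\end{itemize}
The closure $K$ of their orbits is a countable compact set disjoint from $\Gamma$.

Take $\rho$ small, and let $N_o$ be the box of Section \ref{secSaddle} at $o\in P$. We
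require that $N_o$ lie in the cell of $o$, that $\partial N_o$ miss $K$, and that the six
orbits meet $N_o$ only in their tails converging to $o$ along the axes. Put
$M=S\setminus\bigcup_oN_o$. After replacing the points by iterates, and exchanging
$\alpha$ and $\beta$ if necessary, in the chart of $p$ we have
\[
 \alpha=(0,a),\quad\beta=(0,b),\quad\rho<a<b<\lambda\rho,\qquad
 \gamma_\pm=(\pm c_\pm,0)\in\Nout_p.
\]
Fix $r_1$ and then $\delta_1$ so that Lemma \ref{circles} applies, with
$\theta_0=-\log_\lambda\rho$, to maps $g_n$ supported in $\{a\leq y\leq b\}$.

In the chart of $p_0$, let $(c',0)$ be on the orbit of $\alpha$ or $\beta$, and let $(0,c)$
be on that of $\zeta_+$ or $\zeta_-$. The points $(c',c\lambda^{-n})$ tend to $(c',0)$ along
$W^s(p)$, from a side that we can choose through the sign of $c$. Their backward orbits
follow first that of $(c',0)$ and then that of $(0,c)$, with an error tending to zero, and
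lie in $W^u(p_-)$. We obtain strictly monotone sequences $a_k\downarrow a$ and
$b_k\uparrow b$, with $a_1<b_1$, and with the following property. The backward orbits of
$(0,a_k)$ and $(0,b_k)$ stay in $M\setminus\Gamma$, at distance less than $1/k$ from $K$,
until they reach the positive $x$-axis in the interior of $\Nout_{p_-}$.

\emph{Folds and tubes.}
Fix two heights $y'<y''$ in $(a_1,b_1)$. We choose inductively rectangles
\[
 R_k=[-c_-\lambda^{-m_k},c_+\lambda^{-m_k}]\times[a_k,b_k]\subset\Nin_p,
\]
neighborhoods $B_k,B_k'$ of their sides as in Lemma \ref{fold}, and numbers
$\delta_{k+1}<\delta_k/8$. Writing $Q_k=R_k\cup B_k\cup B_k'$, we require:
\begin{enumerate}
\item[(i)] $Q_k\subset\An_k\cap\{a_{k+1}<y<b_{k+1}\}$, and $|H|>\delta_{k+1}$ on $B_k'$.
\item[(ii)] $B_k$ misses $Q_j$ for $j<k$, and misses the heights $y',y''$.
\item[(iii)] Each disc of $B_k$ has a backward iterate in the interior of
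$\Nout_{p_-}\cap\{x>0,|H|<\delta_1/4\}$.
\item[(iv)] Each disc of $A^{m_k}(B_k')$ lies in the interior of $\Nout_p$, and has a forward
iterate in the interior of $\Nin_{p_+}\cap\{y>0,|H|<\delta_1/4\}$.
\item[(v)] The finite sequences of discs in (iii) and (iv), which we call \emph{tubes}, lie
in $M\setminus\Gamma$ and within distance $1/k$ of $K$.
\end{enumerate}
This is possible. As $m_k\to\infty$, the horizontal sides of $R_k$ shrink to $(0,a_k)$ and
$(0,b_k)$, while the images under $A^{m_k}$ of the vertical sides shrink to $\gamma_\pm$
inside the vertical leaves through these points. So we take $m_k$ large, then $B_k$ and
$B_k'$ thin, and then $\delta_{k+1}$ small. Note that the sides of $R_k$ arrive exactly on
the axes of $p_-$ and $p_+$.

The tubes are unions of maximal segments of $A$-orbits in $M$. Those of (iii) end in
disjoint subsets of $\Nin_p\setminus K$. Those of (iv) start in disjoint subsets of
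$\Nout_p\setminus K$ and end in $\Nin_{p_+}$. Hence all the discs of all the tubes are
pairwise disjoint and miss $K$. By (v) they accumulate only on $K$.

Let $Z_k,U_k,U_k',g_k,Y_k,Y_k'$ be given by Lemma \ref{fold} for $R_k$. The map $g_k$ is
supported in a disc in $\An_k$, so $g_k\in\mathcal D(J_k)$ by Smale's theorem \cite{Sm}.
Define a map $h$ by
\[
 h=A^{-j}U_kA^j\quad\text{or}\quad h=A^{m_k+j}U_k'A^{-m_k-j}
\]
on the corresponding disc of a tube of type (iii) or (iv), and $h=\id$ off the tubes. Let
$\mathcal Y$ and $\mathcal Y'$ be the unions of the copies of the graphs $Y_k$ and $Y_k'$
carried along the tubes. Let $\Omega_0$ be the complement in $M\setminus K$ of the copies of
the sides of the $R_k$ carried along the tubes. Then
\[
 h\colon\Omega_0\to\Omega:=M\setminus(K\cup\mathcal Y\cup\mathcal Y')
\]
is a diffeomorphism between open sets. It preserves cells and is the identity near $q$.

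\emph{The diffeomorphism.}
We define $f$ by replacing $A$ in each $N_o$ with a map from Proposition \ref{saddle}.
\begin{itemize}
\item At $p$ we use the folds $g_k$. From now on $E$, $\Phi_k$ and $\Phi$ refer to this case.
\item At the points of $\Sigma$ we use no deformation.
\item On the upper half of $\Nin_{p_+}$, viewed in the orbit cylinder, $h$ maps $\{H\neq0\}$
diffeomorphically onto the complement of a compact set $E_+$. At $p_+$ we use the maps given
by Lemma \ref{prescribe} for $\Psi=h^{-1}$.
\item At $p_-$ we do the same for $A^{-1}$, with $x$ and $y$ exchanged and $\Psi=h^{-1}$ on the
right half of $\Nout_{p_-}$. This defines $f^{-1}$ near $p_-$, and a set $E_-$.
\end{itemize}
Thus $f$ is a smooth diffeomorphism of $S$, and $f=A$ on $M\supset\Gamma$.

To describe $\Phi$, let $U$ be the map equal to $U_k$ on each $B_k$ and to the identity
elsewhere. So $U=h$ on $\Nin_p$. Define $U'$ in the same way. Take
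$z\in\Omega_0\cap\Nin_p$ with $y>0$, and apply $Z_1,Z_2,\dots$ in turn. By (ii), the point
$Z_{k-1}\cdots Z_1z$ is not on $\partial^hR_k$. We say that $z$ is \emph{cut at step $k$} if
this point is on a cut of $R_k$. We say that $z$ is \emph{trapped} if it is never cut and
$Z_k\cdots Z_1z\in\An_{k+1}$ for all $k\geq0$. Otherwise $z$ is \emph{regular}. Near a regular
point the compositions $Z_k\cdots Z_1$ stabilize to an affine map $Z_\infty$, with derivative
$\pm\diag(3^j,3^{-j})$ for some $j\geq0$. The point $Z_\infty z$ has $H\neq0$ and is on no
$\partial^vR_k$.

\begin{lem}\label{compose}
If $z$ is trapped, then $Uz\in E$. If $z$ is cut at step $k$, then $\Phi(Uz)\in Y_k'$. If $z$ is
regular, then $\Phi(Uz)=U'Z_\infty z$. Every horizontal segment in the upper half of
$\Omega_0\cap\Nin_p$ contains a regular point. The same statements hold if the first
finitely many rectangles are omitted from the construction.
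\end{lem}

\begin{proof}
For $j<k$, conditions (i) and (ii) give $B_k\cap Q_j=\emptyset$ and $B_j'\cap Q_k=\emptyset$.
Maps with disjoint supports commute. So, by induction from $g_kU_k=U_k'Z_k$,
\begin{equation}\label{formula}
 \Phi_k(Uz)=\Bigl(\prod_{j\leq k}U_j'\Bigr)\Bigl(\prod_{j>k}U_j\Bigr)Z_k\cdots Z_1z
\end{equation}
as long as $z$ is not cut. Both products preserve $\An_{k+1}$ and its complement. This proves
the claims on trapped and regular points. If $z'=Z_{k-1}\cdots Z_1z$ is on a cut of $R_k$, then
\eqref{formula} for $k-1$ gives $\Phi_k(Uz)=g_kU_kz'\in Y_k'$. The later folds fix this point.

Let $\ell$ be a horizontal segment. As long as none of its points is cut, its successive images
are horizontal segments of nondecreasing length. If no point is ever cut, then not all its
points are trapped, since the width of $\An_k$ tends to zero. Otherwise, let $k$ be the first
step at which a point is cut. The nearby points of $\ell$ are sent by $Z_k\cdots Z_1$ close to
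$\partial^vR_k$, hence outside $\An_{k+1}$. They are regular. None of this depends on the index
of the first rectangle.
\end{proof}

Let $W^s(P)$ and $W^u(P)$ be the sets of points that converge under $f$ to a point of $P$, in
the future and in the past respectively.

\begin{prop}\label{charts}
The diffeomorphism $f$ has the following properties.
\begin{enumerate}
\item If $z\in\Omega\setminus W^s(P)$, then all its future visits to $M$ are in $\Omega$. The same
holds for $W^u(P)$ and the past.
\item Suppose that $z,f^n(z)\in\Omega$, and that $l$ of the points $f(z),\dots,f^n(z)$ are in $M$.
Then the derivative of $h^{-1}f^nh$ at $h^{-1}(z)$ maps $\mathcal C^u$ into itself and multiplies
$|dx|$ by at least $\lambda^l$ on it. Its inverse does the same with $\mathcal C^s$ and $|dy|$.
\item The sets $W^s(P)$ and $W^u(P)$ are meager.
\item Every continuum with more than one point has an iterate that meets $\Omega$.
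\end{enumerate}
\end{prop}

\begin{proof}
A point of $\mathcal Y'$ follows its tube, reaches $E_+$, and converges to $p_+$ without meeting
$\Omega$. In the past, a point of $\mathcal Y$ does the same with $E_-$ and $p_-$. The orbit of a
point of $K\cap M$ never meets $\Omega$: in each direction it follows $K$, and if it enters a box it
stays there. So the first return to $M$ of a point of $\Omega$, if it exists, is in
$\Omega\cup\mathcal Y'$. The past is symmetric. This proves (1). It also shows that between two
visits to $\Omega$, all visits to $M$ are in $\Omega$.

For (2) it is then enough to consider one return, from $h(z_0)\in\Omega$ to a point of $\Omega$. We
compute it in the chart $h^{-1}$.
\begin{itemize}
\item If $A(z_0)\in M$, the return is $A$, because $h$ commutes with $A$ along the tubes.
\item The passage through $N_{p_+}$ is $\Pi h^{-1}$, and $h=\id$ at its exit. The passage through
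$N_{p_-}$ is $h\Pi$, and $h=\id$ at its entrance. In both cases the return is $\Pi$ in the chart.
\item At the points of $\Sigma$, and in the lower half of $N_p$, the passage is $\Pi$ and $h=\id$ at
both ends.
\item Consider the upper half of $N_p$. By (i), $\tau$ is an integer on $B_k'$, so $\Pi=A^{m_k}$
there. As $\Pi$ is injective, $\Pi U'=h\Pi$. By Lemma \ref{compose}, $z_0$ is regular, since
otherwise $h(z_0)$ would never return or would return in $\mathcal Y'$. Then
$\Pi\Phi h=\Pi U'Z_\infty=h\Pi Z_\infty$ near $z_0$, and the return is $\Pi Z_\infty$ in the chart.
\end{itemize}
Now (2) follows from Lemma \ref{cones} and the form of $DA$ and $DZ_\infty$.

Regular points are dense by Lemma \ref{compose}, so $E$ is nowhere dense. The sets $E_\pm$ are
countable unions of arcs and points. By Proposition \ref{saddle}, $W^s(P)\cup W^u(P)$ is covered by
the iterates of these three sets and of the axes of the boxes. This proves (3).

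An orbit that misses $\Omega$ is a point of $P$, or it meets $K$, $\mathcal Y$ or $\mathcal Y'$. If it
meets $\mathcal Y$, it follows the tube to some $Y_k$. If it meets $\mathcal Y'$, it has previously
crossed $N_p$, entering at a point of $\Nin_p\setminus\Omega\subset K\cup\bigcup_kY_k$. So these orbits
are covered by countably many points and the graphs $f^n(Y_k)$.

Suppose that a nontrivial continuum consists of such points. By Baire's theorem, a nonempty
relatively open part of it lies in one of these graphs. Every open subset of a nontrivial continuum
contains a nontrivial continuum. So some $Y_k$ contains an arc whose orbits all miss $\Omega$. On
$Y_k$ we have $\Phi_k=g_k$. By Lemma \ref{fold}(3), a subarc is mapped by $\Phi_k$ onto $U_k'(\ell)$,
where $\ell\subset R_k\setminus\partial^vR_k$ is a horizontal segment.

Apply Lemma \ref{compose} to $\ell$ and the rectangles $R_j$, $j>k$. The corresponding maps $U_j$ fix
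$\ell$, and the maps $g_j$ commute with $U_k'$. We find a point $z$ of the arc with $\Phi(z)=U'z'$,
where $H(z')\neq0$ and $z'$ is on no vertical side. Then $z$ returns to $M$ at
$\Pi U'z'=h\Pi z'\in\Omega$. This contradiction proves (4).
\end{proof}

\subsection{The stable set of the anomalous point}

We work in the chart of $p$. Let
\[
 D_k=\{\rho\leq y\leq\lambda\rho,\ |H|\leq\delta_{k+1}/2\},\qquad
 E_0=\bigcap_{k\geq0}\Phi_k^{-1}(D_k)=E\cup\{(0,\rho)\}.
\]
The set $E_0$ is a continuum, being a nested intersection of closed discs. Outside $\{a<y<b\}$ it
lies on the $y$-axis. Put $z_j=f^j(0,\lambda\rho)$ and $E_j=f^j(E_0)$, so that $z_1=(0,\rho)$.

\begin{lem}\label{nopath}
No path in $E_0$ joins $z_1$ to $z_0$.
\end{lem}

\begin{proof}
Let $\nu_j\colon\R\to\R$ be the continuous function that is the identity outside $[a_j,b_j]$ and maps
each third of this interval affinely onto the whole of it. The vertical sides of $R_j$ lie on the two
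sides of $D_j$. So $Z_j^{-1}$ takes a horizontal segment of $D_j$ at height $y$ to one of $D_{j-1}$ at
height $\nu_j(y)$, unless $\nu_j(y)\in\{a_j,b_j\}$.

Fix $k$ and put $\nu=\nu_1\circ\dots\circ\nu_k$. Let $\ell_y$ be the horizontal segment across $D_k$ at
height $y$. Suppose that $\nu(y)\in\{y',y''\}$. Then the exception above occurs at no step, because
$a_j$ and $b_j$ are fixed by $\nu_1,\dots,\nu_{j-1}$. By (i), (ii) and \eqref{formula}, the set
$\Phi_k^{-1}(\ell_y)$ equals $Z_1^{-1}\cdots Z_k^{-1}(\ell_y)$, and so it lies at height $\nu(y)$.

There are $3^k$ intervals in $[a_k,b_k]$, with disjoint interiors, that $\nu$ maps affinely onto
$[a_1,b_1]$. Let $c$ be a path in $E_0$ from $z_1$ to $z_0$. Then $\Phi_k\circ c$ crosses $D_k$ from bottom
to top, and the first time at which it meets $\ell_y$ increases with $y$. So $c$ travels between the
heights $y'$ and $y''$ during $3^k$ disjoint intervals of time. As $k$ is arbitrary, this contradicts
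uniform continuity.
\end{proof}

\begin{prop}\label{stable}
For any compatible metric and all small $\epsilon>0$, the component of $p$ in $W^s_\epsilon(p)$ is neither
arc-connected nor locally connected. If the distance to $p$ is $\sqrt{x^2+y^2}$ near $p$, then
$W^s_\epsilon(p)$ is connected for arbitrarily small values of $\epsilon$.
\end{prop}

\begin{proof}
By Proposition \ref{saddle}, the set of points whose forward orbit stays in $N_p$ is
\[
 W=(\{0\}\times[-\rho,0])\cup\bigcup_{j\geq1}E_j.
\]
The sets $f^j(E)$ are pairwise disjoint and converge to $p$. So the continua $E_j$ form a chain, in which
$E_j\cap E_{j+1}=\{z_{j+1}\}$ and there are no other intersections.

For small $\epsilon$, the component of $p$ in $W^s_\epsilon(p)$ lies in $W$ and contains all $E_j$ with $j$
large. A path in $W$ from $z_j$ to $p$ would contain a path in $E_j$ from $z_j$ to $z_{j+1}$. Lemma
\ref{nopath} excludes this. So the component is not arc-connected. Since locally connected continua are
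arc-connected, it is not locally connected either.

Now let $\epsilon<\rho$ be the radius of a circle from Lemma \ref{circles}, and let $z_j$ be its only point
in $\bigcup_{i\geq0}E_i$. Consider the continua
\[
 W'=\{p\}\cup\bigcup_{i\geq j}E_i,\qquad W''=\bigcup_{0\leq i<j}E_i.
\]
Near $z_j$ each of them is an arc ending at $z_j$, so each remains connected when $z_j$ is removed. Since
$p\in W'$ and $z_0\in W''$, the set $W'\setminus\{z_j\}$ is inside the circle and $W''\setminus\{z_j\}$ is
outside. Thus $W$ meets the closed $\epsilon$-ball in $W'\cup(\{0\}\times[-\epsilon,0])$. This connected set
is forward invariant, so it equals $W^s_\epsilon(p)$.
\end{proof}

\subsection{Anomalous mixing cw-expansive diffeomorphism}

The point $q\in\Omega$ is a linear hyperbolic saddle of $f$. From now on $W^s(q)$ and $W^u(q)$ denote its
invariant manifolds for $f$. They contain $\Gamma^s$ and $\Gamma^u$. By Proposition \ref{charts}(2), in the
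chart $h^{-1}$ they are tangent to $\mathcal C^s$ and $\mathcal C^u$, respectively, at each of their points
in $\Omega$.

\begin{lem}\label{dense}
The curves $W^s(q)$ and $W^u(q)$ are dense in $S$.
\end{lem}

\begin{proof}
Suppose that $W^s(q)$ is not dense. The complement of its closure is open and invariant, so it meets
$\Omega$ by Proposition \ref{charts}(4). Take an open disc $V\subset\Omega$ disjoint from $W^s(q)$ and from
$\Gamma^u$. For $n\geq0$ the set $f^n(V)$ misses $\Gamma$, so it lies in a single cell.

An orbit that remains forever in the cells of the points of $P$ remains in one of them, since their charts
are disjoint. It never has $|x|>\rho$, because $|x|$ would then grow until the orbit left the cell. So it
eventually stays in the box and converges to a point of $P$. As $W^s(P)$ is meager, there are infinitely
many $n\geq0$ for which $f^n(V)$ lies in a cell containing no point of $P$. Such a cell is contained in $M$.
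It follows that $V$ misses $W^s(P)$. By Proposition \ref{charts}(1), $f^n(V)\subset\Omega$ for these values
of $n$.

Take a horizontal segment $\ell\subset h^{-1}(V)$. For these $n$, the curves $h^{-1}f^nh(\ell)$ are tangent to
$\mathcal C^u$, and their horizontal lengths $\int|dx|$ tend to infinity by Proposition \ref{charts}(2). But
each of them lies in a cell, and hence in one of our finitely many polygons. There $|x|$ is bounded, and a
continuous determination of $x$ along the curve is monotone. So the horizontal lengths are bounded, a
contradiction. The proof for $W^u(q)$ is the same, with $f^{-1}$ in place of $f$.
\end{proof}

\begin{teo}\label{main}
Let $S$ be a closed Riemannian surface, orientable or not. There is a cw-expansive and topologically mixing
$C^\infty$ diffeomorphism of $S$ with a fixed point $p$ such that:
\begin{enumerate}
\item for all small $\epsilon>0$, the component of $p$ in $W^s_\epsilon(p)$ is neither locally connected nor
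arc-connected;
\item for arbitrarily small values of $\epsilon$, the whole set $W^s_\epsilon(p)$ is connected.
\end{enumerate}
\end{teo}

\begin{proof}
Let $f$ be the diffeomorphism constructed above. The smooth structure of a surface is unique up to
diffeomorphism. So we can identify our surface with the given one in such a way that $(x,y)$ are normal
coordinates near $p$. Then (1) and (2) follow from Proposition \ref{stable}.

Let $V,V'$ be nonempty open sets. By Lemma \ref{dense}, $V$ contains an arc crossing $W^s(q)$ transversally,
and $V'$ meets $W^u(q)$. By the inclination lemma, $f^n(V)\cap V'\neq\emptyset$ for all large $n$. So $f$ is
topologically mixing.

Take $\eta>0$ such that a point whose forward (backward) orbit stays within $2\eta$ of $q$ is on the local
stable (unstable) segment of $q$. Suppose that $C$ is a nontrivial continuum with $\diam(f^n(C))\leq\eta$ for
all $n\in\Z$. By Proposition \ref{charts}(4) we may assume that $C$ meets $\Omega$. The fixed points of $f$ in
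$M$ are fixed points of $A$, so there are finitely many of them. Passing to a subcontinuum, we may assume
that in the chart $h^{-1}$ the set $C$ lies in a square $[-d,d]^2$, and that $[-4d,4d]^2$ lies in $\Omega_0$
and contains no fixed point.

Take two points of $C$, and let $\Delta x,\Delta y$ be the differences of their coordinates. Assume
$|\Delta x|\geq|\Delta y|$, so that $\Delta x\neq0$. The other case is symmetric, using $W^u(q)$. By Lemma
\ref{dense}, $W^s(q)$ passes arbitrarily close to the midpoint of the two points. There it is locally a graph
$x=\xi(y)$ with $|\xi'|\leq1/2$. This graph extends over all of $[-d,d]$. Otherwise a branch of $W^s(q)$ would
converge to a point of the large square, and this limit would be a fixed point.

Since $|\Delta y|/4<|\Delta x|/2$, such a graph passing close enough to the midpoint separates the two points
in the strip $|y|\leq d$. Hence $C$ meets $W^s(q)$. By the choice of $\eta$, a forward iterate of $C$ lies in
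the local stable segment of $q$. So $C$ is an arc of $W^s(q)$, and it is tangent to $\mathcal C^s$. This gives
$|\Delta x|\leq|\Delta y|/2$, a contradiction. Therefore $f$ is cw-expansive.
\end{proof}

We end with some comments. The point $p$ is an isolated invariant set, and $f$ agrees with the identity to
infinite order at $p$. Some degeneracy is unavoidable, since the local stable set of a hyperbolic saddle is
an arc. The example is not $N$-expansive for any $N$, because on surfaces that property forces the components
of local stable sets to be locally connected \cite{APV}.

Our plugs rely on flat functions and on strong contraction across the orbits. This leaves two questions. Can
a diffeomorphism as in Theorem \ref{main} be real-analytic? Can it preserve a smooth area?

\end{document}
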